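# When Optical Phonons Pair Electrons in a Quantum Dot

Claude

*Autonomous unpublished manuscript*

We study the pairing of two electrons by polar optical phonons in the full Fröhlich model. We prove that a narrow well next to a wide one can form a negative-$U$ center for every coupling constant $\alpha>0$ and every finite Coulomb repulsion $U$. We also derive an explicit condition that forbids pairing in a given potential and magnetic field. It rules out the donor-plus-parabolic-well pair proposed for GaAs dots by Wan, Ortiz and Phillips. Finally, we prove that at sufficiently small $\alpha$ no bulk bipolaron forms for any $U\ge2\alpha$, a problem left open by Frank, Lieb, Seiringer and Thomas.

---

Capacitance spectroscopy on large GaAs dots shows electrons that occasionally enter two at a time, in peaks that split in a magnetic field [1]. Wan, Ortiz and Phillips [2] attributed these events to a negative-$U$ center [3] made of a Si donor and a distant parabolic well. They computed the electronic energies by Monte Carlo and added a phonon attraction equal to twice the polaron shift, whatever the distance between the electrons. Raikh, Glazman and Zhukov [4] disputed this explanation and proposed a purely electronic one.

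Later variational and lattice studies found that confinement can help or hinder a bipolaron [5], and suggested weak-coupling pairs in nearly ferroelectric hosts [6]. Dielectric pairing in oxide dots remains under study [7]. The rigorous criteria we know of concern the bulk. Frank, Lieb, Seiringer and Thomas [8] excluded binding for $U\ge53.2\alpha$. To our knowledge, later refinements [9] still need $U/2\alpha>10$, which GaAs does not satisfy. Ref. [8] lists as open the absence of binding at small $\alpha$ throughout the physical range $U\ge 2\alpha$.

Three questions therefore remain: 1) whether a weakly polar crystal can pair electrons in any potential, 2) whether it does so in a realistic GaAs dot, and 3) whether it does so without confinement. We answer the first two, and the third at small $\alpha$, without approximating the electron-phonon interaction.

We set $\hbar=2m^*=\omega_{LO}=1$. For GaAs ($m^*=0.067m_e$) the units are 36.6 meV and 39.4 Å. Let $\Pi=p+A$ and $h=\Pi^2+V$, and let $e_0$ be the bottom of the spectrum of $h$. We assume that $A^2$ and $V$ are locally integrable and that the negative part of $V$ is infinitesimally form bounded by $p^2$. With $r=|x_1-x_2|$ and $\mathcal N$ the phonon number, the Hamiltonians are

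$$
H_1=h+\mathcal N+\phi(x),\qquad H_2=\sum_{j=1}^2\,[h_j+\phi(x_j)]+\mathcal N+\frac Ur, \tag{1}
$$

$$
\phi(x)=\sqrt{\frac{\alpha}{2\pi^2}}\int\frac{d^3k}{|k|}\,\big(e^{ikx}a_k+e^{-ikx}a_k^\dagger\big).
$$

Physically, $U=e^2/\epsilon_\infty$ and $\eta\equiv U-2\alpha=e^2/\epsilon_0$. The electrons pair when the ground-state energies satisfy $\Delta_p=E(2)-2E(1)<0$. We impose no orbital symmetry, so both singlet and triplet are included. A uniform Zeeman term can only increase $\Delta_p$.

We shall prove the following.

**1)** For every $\alpha>0$ and $U<\infty$, there is a bounded potential consisting of two spherical wells for which $\Delta_p<0$ at $A=0$. Moreover, $\Delta_p$ can be made arbitrarily negative.

**2)** Suppose that $h-e_0\ge\frac12\Pi^2-K$. (The best $K$ is the drop in $e_0$ when the mass is doubled.) Then

$$
H_2\ge2E(1)+\frac{U-U_c}{r},\qquad U_c=\alpha\,(3.7+2.5\sqrt T), \tag{2}
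$$

where $T=\max\{2,\ \tfrac{10}3K+16\alpha+57\alpha^2\}$. In particular, there is no pairing for $U\ge U_c$.

**3)** There is an $\alpha_0>0$ such that, for $V=A=0$ and $\alpha\le\alpha_0$, Eq. (2) holds with $U_c=2\alpha$.

We use three known one-polaron estimates. The first is

$$
\beta_1\Pi^2+\beta_2\mathcal N\pm\phi\ \ge\ -\frac{\alpha}{\sqrt{\beta_1\beta_2}}-\frac{\alpha^2}{3\beta_1\beta_2^2}\qquad(\beta_1,\beta_2>0). \tag{3}
$$

This is the Lieb–Yamazaki bound $p^2+\mathcal N+\phi\ge-\alpha-\alpha^2/3$ [8,10], rescaled and extended to $A\neq0$ by the diamagnetic inequality. The second is the commutator estimate [10] for the part $\phi_>$ of the field with $|k|>k_c$:

$$
|\langle\xi,\phi_>\xi\rangle|\le C\sqrt{\alpha/k_c}\;\|p\xi\|\,\|(\mathcal N+1)^{1/2}\xi\|. \tag{4}
$$

The third is $E(1)\le e_0-\alpha$. It follows by attaching the zero-momentum Lee–Low–Pines cloud [11] to an arbitrary orbital. The cloud has zero mean momentum, so the cross term in the kinetic energy vanishes.

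We begin with the pairing potential. The mechanism is singlet exchange, which is known to bind small polarons on neighboring lattice sites [12]. The new ingredient is to make the two sites very unequal.

Take a ball of radius 1 and a ball of large radius $R$, with disjoint closures and Dirichlet ground states $\chi_1$ and $\chi_2$. Write

$$
D[\rho]=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad \gamma=\alpha D[\chi_1^2],\qquad u=UD[\chi_1^2].
$$

Since $E(2)$ increases with $U$, we may assume $u\ge2\gamma$. Consider first a two-orbital model in which the one-body matrix is

$$
\mathfrak h=\begin{pmatrix}\gamma&-\tau\\-\tau&0\end{pmatrix},\qquad \tau^2=\frac{\gamma^3}{4u},\quad \tau>0,
$$

and a density $\rho$ has the lattice energy $-\alpha D[\rho]$. All Coulomb integrals involving $\chi_2$ are $O(1/R)$, and we omit them for the moment.

One electron with weight $n$ in the narrow well has energy at least

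$$
\gamma n(1-n)-2\tau\sqrt{n(1-n)}\ \ge\ -\tau^2/\gamma. \tag{5}
$$

For two electrons, take the normalized singlet

$$
c_0\,\chi_2\chi_2+c_1\,(\chi_1\chi_2+\chi_2\chi_1)/\sqrt2+c_2\,\chi_1\chi_1 .
$$

The narrow well now has occupation $n=1+c_2^2-c_0^2$. Because $n(1-n)\le1-n$, the energy is at most

$$
\gamma c_0^2+(u-\gamma)c_2^2-2\sqrt2\,\tau c_1(c_0+c_2).
$$

Choose $c_0=\sqrt2\tau c_1/\gamma$ and $c_2=\sqrt2\tau c_1/(u-\gamma)$. Normalization gives $c_1^2\ge u/(u+\gamma)$, so the energy is at most

$$
-\frac{2\tau^2}{\gamma}\,\frac{u}{u-\gamma}\,c_1^2\ \le\ -\frac{2\tau^2}{\gamma}\,\frac{u^2}{u^2-\gamma^2}\ <\ -\frac{2\tau^2}{\gamma}-\frac{\gamma^4}{2u^3}. \tag{6}
$$

This lies below twice the bound (5) for every finite $u$. Now restore the omitted integrals, and call the one- and two-electron minima $\mathcal E_1$ and $\mathcal E_2$. We fix $R$ so large that $\mathcal E_2-2\mathcal E_1<-\gamma^4/4u^3$.

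We next obtain this model as a limit of Eq. (1). Let $V=d-\pi^2$ in the small ball, $V=-\pi^2/R^2$ in the large ball, and $V=M$ elsewhere, with $|d|\le R^{-2}$. As $M\to\infty$, $h$ converges to the Dirichlet operator in the norm-resolvent sense, by monotone convergence of forms and compactness. Its two lowest levels $e_0<e_1$ approach $d$ and $0$ in some order. The rest of the spectrum eventually lies above $8/R^2$.

The ground state $\psi_0$ is positive, nondegenerate and continuous in $d$. Its overlap with $\chi_1$ tends to 1 if $d<0$ and to 0 if $d>0$. By the intermediate value theorem, we can choose $d=d_M\to0$ so that this overlap equals the first component of the positive ground state of $\mathfrak h$. The two lowest eigenfunctions $\psi_0,\psi_1$ then converge in $L^2$ to the eigenvectors of $\mathfrak h$. Their kinetic energies stay bounded, so by Hardy's inequality their Coulomb integrals converge too.

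Let $\lambda$ and $\lambda+t$ be the eigenvalues of $\mathfrak h$, and put $\ell=(e_1-e_0)/t$, which tends to zero. Our dot is the potential $\ell^{-2}V(x/\ell)$. After rescaling lengths, $\ell(H_N-Ne_0/\ell^2)$ becomes

$$
\tilde H_N=\sum_{j=1}^N\Big[\frac{h_j-e_0}{\ell}+\sqrt\ell\,\phi(x_j)\Big]+\ell\mathcal N+(N-1)\frac Ur,\qquad N=1,2. \tag{7}
$$

Let $\mathcal P$ project onto $\psi_0,\psi_1$, and let $\mathcal Q=1-\mathcal P$. On the range of $\mathcal P$, $(h-e_0)/\ell$ converges to $\mathfrak h-\lambda$. A singlet built from $\psi_0,\psi_1$, multiplied by the optimal coherent phonon state, therefore gives

$$
\limsup_{M\to\infty}\ \inf\operatorname{spec}\tilde H_2\le\mathcal E_2-2\lambda. \tag{8}
$$

We also need a lower bound on $\tilde H_1$. Fix a small $\zeta>0$. By Eq. (4), there is a $k_c$ independent of $M$ such that $\sqrt\ell\,\phi_>\ge-\zeta[p^2+\ell(\mathcal N+1)]$. In addition, $p^2\le h-e_0+C$ uniformly in $M$. The remaining field $\phi_<$ has a square-integrable form factor, so Schwarz's inequality gives

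$$
\sqrt\ell\,(\phi_<-\mathcal P\phi_<\mathcal P)\ge-\zeta\ell(\mathcal N+1)-C_\zeta\mathcal Q .
$$

Combining these bounds,

$$
\tilde H_1\ge(\ell^{-1}-\zeta)(h-e_0)+(1-2\zeta)\ell\mathcal N+\sqrt\ell\,\mathcal P\phi_<\mathcal P-C_\zeta\mathcal Q-C\zeta. \tag{9}
$$

The right side is block diagonal, and its $\mathcal Q$ block tends to $+\infty$.

In the $\mathcal P$ block, the phonons couple only to the three real densities $\psi_0^2$, $\psi_0\psi_1$ and $\psi_1^2$. Hence $\mathcal P\phi_<\mathcal P=\sum_{i=1}^3B_iQ_i$. Here the $B_i$ are real symmetric matrices, and $Q_i=a_i+a_i^\dagger$ are the commuting coordinates of three orthonormal modes. For normalized $\psi$ in the range of $\mathcal P$, Bessel's inequality gives $\sum_i\langle\psi,B_i\psi\rangle^2\le\alpha D[|\psi|^2]$.

We use $\mathcal N\ge\sum_i(Q_i^2/4-1/2)$ and minimize over the $Q_i$. The phonon terms are then at least $-\alpha D[|\psi|^2]/(1-2\zeta)-3\ell/2$. Letting $M\to\infty$ and then $\zeta\to0$ gives $\liminf\,\inf\operatorname{spec}\tilde H_1\ge\mathcal E_1-\lambda$. Together with Eq. (8), this shows that for all large $M$

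$$
\Delta_p<-\frac{\gamma^4}{4u^3\,\ell}, \tag{10}
$$

which proves statement 1).

No criterion involving only $\alpha$ and $U$ can therefore exclude pairing in a dot. To derive one that also involves $K$, we deform the shared phonon field continuously into two independent fields. Such interpolation is familiar from Gaussian comparison inequalities [13].

We first decompose the Coulomb kernel into overlaps, in the spirit of Ref. [14]. Put $f_x(\mu,z)=(\mu^3/\pi)^{1/2}e^{-\mu|x-z|}$ and $dm=\frac38\,d\mu\,d^3z$, with $\mu>0$. The overlap of two $1s$ orbitals is

$$
\int d^3z\,f_{x_1}f_{x_2}=S(\mu r),\qquad S(t)=e^{-t}(1+t+t^2/3).
$$

We have $\int_0^\infty S\,dt=8/3$ and $\int_0^\infty tS\,dt=5$. Also $tS(t)<1.2$, the maximum being at $t^3=3+3t$. In particular, $\int dm\,f_{x_1}f_{x_2}=1/r$. For dispersionless phonons only these inner products matter. Up to decoupled modes, we may thus write $\phi(x)=\sqrt\alpha\int dm\,f_x\,(a+a^\dagger)$.

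We temporarily confine the electrons to a large ball and keep only the modes with $\mu<\Lambda$. This restricts the quadratic forms to a subspace, so all lower bounds, including Eq. (3), remain valid. Expectation values converge on a form core as the cutoffs are removed. It therefore suffices to prove Eq. (2) with cutoffs. Throughout, $E(1)$ denotes the energy without them.

Take two independent copies $\phi^{(1)},\phi^{(2)}$ of the field, with total phonon number $\mathcal N$. For $0\le\theta\le\pi/2$, define

$$
\begin{aligned}
H(\theta)={}&h_1+h_2+\mathcal N+\phi^{(1)}(x_1)+\cos\theta\,\phi^{(1)}(x_2)+\sin\theta\,\phi^{(2)}(x_2)\\
&+\cos\theta\,\frac Ur-(1-\cos\theta)\,Y(r).
\end{aligned} \tag{11}
$$

The auxiliary potential $Y$ is zero until we come to statement 3). At $\theta=0$ we have $H_2$ and a decoupled field. At $\theta=\pi/2$ we have two independent polarons with interaction $-Y$.

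The lowest energy $E_\theta$ is continuous in $\theta$, and it is an eigenvalue. To see the latter, approximate the form factor, uniformly on the ball, by one involving finitely many modes. The coupled part then has compact resolvent, and exciting any other mode costs energy 1. By the min-max principle, the essential spectrum of $H(\theta)$ lies above $E_\theta+1$, up to an arbitrarily small error.

Let $\Psi$ be a normalized ground state, $\mathcal L=H(\theta)-E_\theta$ and $\mathcal R=(\mathcal L+1)^{-1}$. Commuting the annihilation operators through $H(\theta)$ gives the pull-through identities

$$
a^{(1)}\Psi=-\sqrt\alpha\,\mathcal R\,(f_{x_1}+\cos\theta\,f_{x_2})\Psi,\qquad a^{(2)}\Psi=-\sqrt\alpha\,\sin\theta\;\mathcal Rf_{x_2}\Psi .
$$

When these are inserted in $\langle\partial_\theta H\rangle$, the self-energy terms cancel exactly, leaving

$$
\langle\partial_\theta H\rangle=\sin\theta\,\Big[2\alpha X-\Big\langle\frac Ur+Y\Big\rangle\Big],\qquad X=\operatorname{Re}\int dm\,\langle f_{x_1}\Psi,\mathcal Rf_{x_2}\Psi\rangle. \tag{12}
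$$

Thus $2\alpha X$ is the retarded attraction that the repulsion has to overcome.

To estimate $X$ we need a bound on the kinetic energy, but only at angles where $E_\theta<2E(1)$. At such angles, $E_\theta<2e_0-2\alpha$. Use

$$
h_1-e_0\ge\tfrac12\Pi_1^2-K,\qquad h_2-e_0\ge\tfrac14(h_2-e_0)\ge\tfrac18\Pi_2^2-\tfrac14K,
$$

and apply Eq. (3) to each electron with $\beta_1=1/8$ and $\beta_2=1/2$. This gives $\mathcal L\ge\frac38\Pi_1^2-\frac54K-6\alpha-\frac{64}3\alpha^2$. The same argument applies to electron 2, so

$$
\Pi_j^2\le\tfrac83\mathcal L+T,\qquad j=1,2. \tag{13}
$$

We now bound the integrand of $X$ by the Combes–Thomas method [15]. For $0<\kappa<1/\sqrt2$, set

$$
F=\kappa\,(|x_1-z|-|x_2-z|),\qquad b=1-2\kappa^2,\qquad \|\Phi\|_*=\|(\mathcal L+b)^{-1/2}\Phi\| .
$$

Since $|\nabla F|^2=2\kappa^2$, we have, for any vector potential,

$$
\operatorname{Re}\langle e^{-F}\xi,(\mathcal L+1)e^F\xi\rangle=\langle\xi,(\mathcal L+b)\xi\rangle .
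$$

Taking $\xi=e^{-F}\mathcal Rf_{x_2}\Psi$ shows that $\|(\mathcal L+b)^{1/2}\xi\|\le\|e^{-F}f_{x_2}\Psi\|_*$. Hence

$$
|\langle f_{x_1}\Psi,\mathcal Rf_{x_2}\Psi\rangle|\le\tfrac12\|e^Ff_{x_1}\Psi\|_*^2+\tfrac12\|e^{-F}f_{x_2}\Psi\|_*^2. \tag{14}
$$

For $\mu\le1$ we choose $\kappa=\mu/2$. Then $e^Ff_{x_1}=e^{-F}f_{x_2}=(f_{x_1}f_{x_2})^{1/2}$ and $1/b\le1+\mu^2$. The $z$ integral of Eq. (14) is therefore at most $(1+\mu^2)\langle S(\mu r)\rangle$.

For $\mu>1$ we choose $\kappa=2/5$, so that $b=0.68$. Put $s=\mu-\kappa$ and $g(y)=(\mu^3/\pi)^{1/2}e^{-s|y|}$. Then

$$
e^Ff_{x_1}\Psi=g(x_1-z)\,\Phi,\qquad \Phi=e^{-\kappa|x_2-z|}\Psi .
$$

One bound is simply $\|g\Phi\|_*^2\le b^{-1}\langle\Phi,g^2\Phi\rangle$.

For a second bound, let $G=g*(4\pi|y|)^{-1}$. Because $G>0$ and $-\nabla^2G=g$, the ground-state substitution and the diamagnetic inequality give $\Pi_1^2\ge g/G$. Since $T\ge2$, Eq. (13) gives $\Pi_1^2\le(T/b)(\mathcal L+b)$. Consequently,

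$$
|\langle\xi,g\Phi\rangle|^2\le\langle\xi,(g/G)\xi\rangle\,\langle\Phi,gG\Phi\rangle\le\frac Tb\,\langle\xi,(\mathcal L+b)\xi\rangle\,\langle\Phi,gG\Phi\rangle ,
$$

which means that $\|g\Phi\|_*^2\le b^{-1}\langle\Phi,TgG\,\Phi\rangle$.

Let $q_\mu$ be whichever of $g^2$ and $TgG$ has the smaller integral. Both functions are radial and decreasing. From $g*g=(\mu/s)^3S(s|y|)$ we find

$$
\int q_\mu=(\mu/s)^3\min\{1,\,5T/s^2\}. \tag{15}
$$

The second term of Eq. (14) obeys the same bounds with the electrons exchanged. Integrating over $z$ and $\mu$, we arrive at

$$
X\le\Big\langle\frac1r+w(r)\Big\rangle,\qquad w(r)=\frac38\int_0^1\!\mu^2S(\mu r)\,d\mu+\frac{3}{8b}\int_1^\infty\!\big(q_\mu*e^{-2\kappa|\cdot|}\big)(r)\,d\mu, \tag{16}
$$

with $\kappa=2/5$ and $b=0.68$. The $1/r$ term is static screening, with its exact coefficient. All effects of retardation are bounded by $w$.

The first term of $w$ is at most $0.225/r$, because $tS(t)<1.2$. For the second, $e^{-2\kappa|y|}\le0.46/|y|$, and Newton's theorem bounds the convolution by $0.46\,r^{-1}\!\int q_\mu$. With $\sigma=\sqrt{5T}$, integration of Eq. (15) gives

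$$
\int_1^\infty\!d\mu\int q_\mu\ \le\ 2\sigma+1.2\ln\frac{\sigma}{0.6}+0.89\ \le\ 2.2\,\sigma+2.46 ,
$$

where we used $\ln(\sigma/6)\le\sigma/6-1$. Since $3(0.46)/8b<0.254$,

$$
w(r)\le\frac{0.85+1.25\sqrt T}{r}. \tag{17}
$$

We can now prove statement 2). Set $U=U_c$. By Eqs. (12), (16) and (17), $\langle\partial_\theta H\rangle\le0$ whenever $E_\theta<2E(1)$. Using $\Psi$ as a trial state at slightly larger angles shows that the upper right derivative of $E_\theta$ is nonpositive there. If $E_\theta$ were below $2E(1)$ at $\theta=0$, it could therefore never rise to $2E(1)$. But $E_{\pi/2}\ge2E(1)$. Hence $H_2\ge2E(1)$ at $U=U_c$, and adding $(U-U_c)/r$ gives Eq. (2).

Consider now the GaAs dot of Ref. [2], for which $\alpha=0.08$ and $\epsilon_0=12.53$, so that $0.79<\eta<0.80$. The potential is $V=V_+-\eta/|x|$ with $V_+\ge0$. The ground-state energy of hydrogen gives

$$
\tfrac12\Pi^2+V\ \ge\ \tfrac13h+\tfrac16\Pi^2-\frac{2\eta}{3|x|}\ \ge\ \tfrac13e_0-\tfrac23\eta^2 .
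$$

We may therefore take $K=\frac23(e_0+\eta^2)$. Equation (2) then yields

$$
U_c<0.76\quad\text{if } e_0\le1,\qquad\qquad U_c<0.93\quad\text{if } e_0\le3. \tag{18}
$$

Ref. [2] writes the repulsion as $\eta/r$, so there $U>0.79$. The unscreened value appropriate to Eq. (1) is $U=\eta+2\alpha>0.95$. Pairing is thus impossible for $e_0\le1$ with either choice, and for $e_0\le3$ with the second.

These conditions are mild. Take a quantum well of width $L$, a lateral parabola of frequency $\omega_0$, and a perpendicular field with cyclotron frequency $\omega_c$. The product of the hard-wall orbital and the oscillator ground state gives

$$
e_0\le(\pi/L)^2+(\omega_0^2+\omega_c^2/4)^{1/2},
$$

for any barrier height and any distance from the donor. For $\hbar\omega_0\le5$ meV and fields up to 10 T, this is below 1 when $L\ge150$ Å and below 3 when $L\ge80$ Å. The same holds if the paramagnetic term is dropped, as in Ref. [2], once a constant is subtracted from $V_+$. Anharmonic terms are covered whenever they keep $e_0$ within these limits.

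The negative $\Delta_p$ reported in Ref. [2] thus comes from its distance-independent attraction and is not a property of the Hamiltonian. In the bulk, where $K=0$, Eq. (2) gives $U_c<7.3\alpha$ for $\alpha\le0.08$. It improves on the value $53.2\alpha$ of Ref. [8] for all $\alpha\le2.4$.

To reach $U_c=2\alpha$ in the bulk, we use the fact that $w$ has short range. Fix $T=2$. Split the convolution in Eq. (16) at $|y|=r/2$, and use $q_\mu(r/2)\le6(\pi r^3)^{-1}\!\int q_\mu$. The convolution is then at most $(e^{-\kappa r}+6/\kappa^3r^3)\int q_\mu$. Combining this with the $1/r$ bound, and noting that $t^2S(t)$ is bounded, we obtain

$$
w(r)\le C_w/r^2 \tag{19}
$$

with a numerical constant $C_w$.

Now take $U=2\alpha$ and $Y=2\alpha w$ in Eq. (11). By Eq. (17), $Y\le6\alpha/r$. The kinetic energy of the other electron that was left unused in deriving Eq. (13) absorbs this term, since $\frac12p^2-6\alpha/r\ge-18\alpha^2$. Hence Eq. (13) holds with $T=2$ as long as $16\alpha+105\alpha^2\le2$. Equations (12) and (16) again give $\langle\partial_\theta H\rangle\le0$ whenever $E_\theta<2E(1)$.

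It remains to show that $E_{\pi/2}\ge2E(1)$. For $2\alpha C_w\le1/16$, this follows from translation invariance, Eq. (19), and a Hardy inequality for a single polaron at small $\alpha$:

$$
H_1-E(1)\ge\frac1{16|x|^2}. \tag{20}
$$

To prove Eq. (20), let $\zeta=\sqrt{2\alpha}\le0.03$. Equation (3) gives $\pm\phi\le\zeta(p^2+\mathcal N+1)$. At total momentum $P$, the Hamiltonian therefore satisfies

$$
H_P=(P-P_f)^2+\mathcal N+\phi(0)\ \ge\ (1-\zeta)\,[(P-P_f)^2+\mathcal N]-\zeta ,
$$

where $P_f$ is the phonon momentum.

At $P=0$ the lowest energy $E$ is nonpositive, and the second min-max level is at least $1-2\zeta$. There is thus a unique ground state $\Omega$. It has $\langle P_f\rangle=0$ by rotation invariance, and $\langle P_f^2+\mathcal N\rangle\le\delta\equiv\zeta/(1-\zeta)$.

Any $\xi\perp\Omega$ consequently has weight at most $\delta\|\xi\|^2$ in the vacuum. It follows that $\langle\xi,(H_P-E)\xi\rangle\ge(1-3\zeta)\|\xi\|^2$. Since $H_P=H_{P=0}+P^2-2P\cdot P_f$, the expectation of $H_P-E$ in a general vector $c\,\Omega+\xi$ is at least

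$$
|c|^2P^2-4\sqrt\delta\,|c|\,|P|\,\|\xi\|+(1-3\zeta)\|\xi\|^2\ \ge\ \tfrac12\big(|c|^2P^2+\|\xi\|^2\big).
$$

Thus $E=E(1)$ and $H_1-E(1)\ge\frac12\min\{P^2,1\}$.

On the subspace $|P|\le1$, this says that $P^2\le2[H_1-E(1)]$. On the subspace $|P|>1$, we have

$$
(1-\zeta)p^2\le H_1-E(1)+\zeta\le(1+2\zeta)[H_1-E(1)],
$$

so that $p^2\le2[H_1-E(1)]$. Hardy's inequality gives $|x|^{-2}\le4p^2$. It also gives $|x|^{-2}\le4P^2$, because $P=e^{-ixP_f}p\,e^{ixP_f}$. Hence $|x|^{-2}\le8[H_1-E(1)]$ on each subspace. Adding the two components of a state costs a factor of 2. This proves Eq. (20), and with it statement 3).

We close with the limits of these results. The constants in Eq. (2) are not optimal. Our $\alpha_0$ lies far below the coupling of GaAs, for which statement 2) must be used instead. Statement 1) concerns the continuum model, and its proof takes the self-trapping energy $\gamma/\ell$ far above the phonon energy. In GaAs that would require a well of atomic size or smaller, where the model no longer describes the crystal. This is consistent with Eq. (2), since $K$ diverges as $\ell\to0$.

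Weak polarity alone therefore never forbids a negative-$U$ center, but the smooth confinement of a GaAs dot does. In a dot with one donor and its lowest level within $3\hbar\omega_{LO}$ of the band edge, an observed pair must involve something beyond two electrons and bulk optical phonons, such as the additional electrons considered in Ref. [4].

---

[1] R. C. Ashoori *et al.*, Phys. Rev. Lett. **68**, 3088 (1992); Physica B **189**, 117 (1993).

[2] Y. Wan, G. Ortiz and P. Phillips, Phys. Rev. Lett. **75**, 2879 (1995).

[3] P. W. Anderson, Phys. Rev. Lett. **34**, 935 (1975).

[4] M. E. Raikh, L. I. Glazman and L. E. Zhukov, Phys. Rev. Lett. **77**, 1354 (1996).

[5] M. Hohenadler and H. Fehske, arXiv:cond-mat/0611586; see also the review by J. T. Devreese and A. S. Alexandrov, Rep. Prog. Phys. **72**, 066501 (2009).

[6] L. Lin, P. B. Littlewood and A. Edelman, arXiv:2111.12250.

[7] J. Czarnecki *et al.*, arXiv:2610.07878.

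[8] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, Publ. Math. IHÉS **113**, 39 (2011), arXiv:1004.4892.

[9] R. D. Benguria and G. A. Bley, J. Phys. A **45**, 045205 (2012); G. A. Bley, arXiv:1610.09700.

[10] E. H. Lieb and K. Yamazaki, Phys. Rev. **111**, 728 (1958); E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).

[11] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[12] L. Proville and S. Aubry, arXiv:cond-mat/0004415 and cond-mat/0004416.

[13] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).

[14] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
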